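\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{condition}[theorem]{Condition}
\def\R{\mathbb{R}}
\def\Sch{\mathcal{S}}
\def\In{\mathcal{I}}
\def\Out{\mathcal{O}}
\def\PP{\mathcal{P}}
\def\sech{\operatorname{sech}}

\begin{document}
\title{\bf Elastic and inelastic line-soliton solutions of the KPII equation\\ beyond the Wronskian class}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
The line-soliton solutions of the Kadomtsev-Petviashvili II (KPII) equation have been classified within the family generated by Wronskian $\tau$-functions. This work determines the incoming and outgoing line solitons of all solutions which approach finitely many non-parallel line solitons faster than any power of the distance. Prescribed amplitudes, directions and positions occur if and only if the phase parameters balance and the center of mass is conserved. Whenever these two conditions hold and a soliton is present, there is an infinite-dimensional family of such solutions, smooth for all time, whose initial profile is arbitrary on any compact set. In particular, elastic $N$-soliton solutions exist for all amplitudes and all distinct directions, including the resonant values excluded from the known $(2N-1)!!$ sectors, and their phase shifts obey only one linear relation.
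\end{abstract}

\section{Introduction}

The aim of this article is to decide which configurations of line solitons can appear at spatial infinity in a real, non-singular solution of the KPII equation
\begin{equation}
(-4u_t+u_{xxx}+6uu_x)_x+3u_{yy}=0\,,
\label{e:KP}
\end{equation}
when nothing is assumed about the form of the solution. This equation was introduced in Ref.~\cite{KP} to describe weakly two-dimensional long waves.

Its ordinary $N$-soliton solutions \cite{Satsuma} and the resonant Y-junction \cite{Miles} belong to a larger family, generated by Wronskians of sums of real exponentials \cite{FN,BK}. Biondini and Chakravarty \cite{BC1,BC2} identified the incoming and outgoing line solitons of this family from its coefficient matrix. Its elastic members, which have the same $N$ solitons as $y\to-\infty$ and as $y\to\infty$, fall into $(2N-1)!!$ types and require $2N$ distinct phase parameters \cite{Kodama,BC2}. Chakravarty and Kodama \cite{CK} then showed that the asymptotic solitons of any member are encoded by a derangement. Kodama and Williams described the patterns for large $|t|$ \cite{KW1}, and proved that total nonnegativity of the coefficient matrix is necessary for regularity \cite{KW2}. All of these results concern the Wronskian family. A characterization of some of its members by differential conditions on the $\tau$-function is given in Ref.~\cite{ACMPT}.

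Solutions outside this family have been studied as perturbations, by inverse scattering \cite{BPP,Wu} and by analytic methods \cite{MST,Miz1,Miz2}. A rapidly decaying perturbation, however, generally does not remain so. Rapid decay over a time interval imposes infinitely many nonlinear constraints (see e.g.\ Refs.~\cite{LC,AV}), and in the absence of solitons these force $u=0$. One might therefore expect every solution which stays rapidly localized along rays to be a Wronskian solution. We show that this is false. A single soliton is enough to make all the constraints solvable, and only two conditions on the asymptotic solitons survive.

The classification is stated in section~\ref{s:main}. In section~\ref{s:constraints} we derive the constraints and prove that the two conditions are necessary. Section~\ref{s:data} constructs initial data which satisfy every constraint, and section~\ref{s:time} shows that such data stay localized for all time. The consequences for elastic solutions are collected in section~\ref{s:elastic}. The construction of the data uses the mean effect of fast oscillations, an idea which goes back to Nash \cite{Nash}. Czimek and Rodnianski \cite{CR} used it in a similar way to remove obstructions to gluing for the Einstein equations.

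\section{Asymptotic line solitons}
\label{s:main}

A line soliton with amplitude parameter $a>0$, direction $c$ and position $x_0$ is the solution
\begin{equation}
U=\tfrac12a^2\sech^2\big[\tfrac12a(x+cy+\omega t-x_0)\big]\,,\qquad \omega=\tfrac14(3c^2+a^2)\,.
\label{e:soliton}
\end{equation}
Its phase parameters are $k^\pm=(c\pm a)/2$. Note that
\begin{equation}
\int U\,dx=2a\,,\qquad \int xU\,dx=2a(x_0-cy-\omega t)\,,
\label{e:moments}
\end{equation}
and that $a$, $ac$ and $a\omega$ are equal to $(k^+)^n-(k^-)^n$ for $n=1,2,3$.

Let $\In$ and $\Out$ be two finite lists of line solitons. We assume throughout that the directions within each list are distinct. Fix a smooth function $\chi_+(y)$ equal to $0$ for $y\le-1$ and to $1$ for $y\ge1$, put $\chi_-=1-\chi_+$, and define
\[
u^0=\chi_-\sum_{U\in\In}U+\chi_+\sum_{U\in\Out}U\,.
\]
We write $\Sch$ for the Schwartz space of the $xy$-plane.

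\begin{definition}
\label{D:line}
A real solution $u$ of Eq.~\eqref{e:KP} on an open time interval $\mathcal T$ is a line-soliton solution with incoming solitons $\In$ and outgoing solitons $\Out$ if $u-u^0\in C^\infty(\mathcal T;\Sch)$.
\end{definition}

The choice of $\chi_+$ is immaterial. The regular Wronskian solutions with generic phase parameters satisfy this definition.

\begin{condition}
\label{c:main}
\leavevmode
\begin{enumerate}
\item[(a)] (Balance) The following lists agree, counting multiplicities:
\[
\{k^+\}_{\In}\cup\{k^-\}_{\Out}=\{k^-\}_{\In}\cup\{k^+\}_{\Out}\,.
\]
\item[(b)] (Center of mass) $\ \sum_{\In}a\,x_0=\sum_{\Out}a\,x_0$.
\end{enumerate}
\end{condition}

\begin{theorem}
\label{T:main}
\leavevmode
\begin{enumerate}
\item[(i)] If a line-soliton solution with incoming solitons $\In$ and outgoing solitons $\Out$ exists on some time interval, then Condition~\ref{c:main} holds. If both lists are empty, then $u=0$.
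\item[(ii)] Suppose that the lists are not empty and satisfy Condition~\ref{c:main}. Let $\Omega\subset\R^2$ be compact, and let $f$ be any smooth real function on $\R^2$. Then there is a line-soliton solution with these incoming and outgoing solitons, defined for all $t\in\R$, such that $u(x,y,0)=f(x,y)$ on $\Omega$.
\end{enumerate}
\end{theorem}

Condition~\ref{c:main}(a) has a simple combinatorial meaning. Let $k_1<\dots<k_M$ be the distinct phase parameters, and denote by $[i,j]$ a soliton with $k^-=k_i$ and $k^+=k_j$. Draw an arrow $i\to j$ for each outgoing soliton $[i,j]$, and an arrow $j\to i$ for each incoming one. Balance says that as many arrows enter each vertex as leave it. The derangements of Ref.~\cite{CK} are the special case in which this number is one at every vertex.

\section{The constraints}
\label{s:constraints}

Let $\PP=\partial_x(4\partial_t-\partial_x^3)-3\partial_y^2$. Given functions $q_1,q_2,\dots$ of $(x,y,t)$, put $u=-2q_1$ and define
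\begin{gather*}
S_n=q_{n,x}+2q_{n+1}+\sum_{i+j=n}q_iq_j\,,\qquad
G_n=6uq_{n,x}+6\sum_{i+j=n}q_{i,x}q_{j,x}\,,\\
R_n=q_{n,y}-S_{n,x}\,,\qquad
T_n=4q_{n,t}-q_{n,xxx}-G_n-3S_{n,y}\,,\qquad
E_n=\PP q_n-G_{n,x}\,.
\end{gather*}
Then
\begin{equation}
E_n=T_{n,x}-3R_{n,y}\,,
\label{e:ETR}
\end{equation}
and $E_1=0$ is the KPII equation. The equations $R_n=0$ are the Riccati form of $\psi_y=\psi_{xx}+u\psi$, with $\psi_x/\psi=k+\sum q_nk^{-n}$. The equations $E_n=0$ are the expansion of the modified KP equation \cite{Kon}. We need the following form of the Miura correspondence between them.

\begin{lemma}
\label{L:miura}
If $R_j=T_j=0$ for all $j<n$, then
\begin{equation}
\PP R_n-6(uR_n)_{xx}=E_{n,y}-E_{n,xx}-2E_{n+1,x}\,.
\label{e:miura}
\end{equation}
If also $R_n=T_n=0$, and the $q_j$ decay rapidly in $x$, then
\begin{equation}
2\,\partial_t\int q_n\,dx=3\,\partial_y\int q_{n+1}\,dx\,.
\label{e:flux}
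\end{equation}
\end{lemma}

\begin{proof}
Write $q=\sum q_jk^{-j}$, and likewise $S$, $G$ and $R$. With $p=k+q$ and $m=u+q_x$ we have
\[
S=m+2kq+q^2\,,\qquad G=6mq_x\,,\qquad S_x=m_x+2pq_x\,,\qquad S_y=m_y+2pq_y\,.
\]
The hypothesis gives, through order $k^{-n}$,
\[
\PP(q^2)=(2qG-6q_xq_{xx})_x+6q_xS_y-6q_y^2\,.
\]
Apply $\PP$ to $R_n$ and substitute $\PP q_j=E_j+G_{j,x}$ for $j=n,n+1$. The result is the right-hand side of Eq.~\eqref{e:miura} plus the $x$-derivative of the coefficient of $k^{-n}$ in
\[
Z=G_y-(G_x+2pG+6uu_x-6q_xq_{xx})_x-6q_xS_y+6q_y^2\,.
\]
The term $6uu_x$ has been inserted for convenience, and affects only the order $k^0$. The expression in parentheses equals $6mS_x$. Hence, using $q_y=S_x+R$,
\[
Z=6mq_{xy}-12pq_xq_y+6q_y^2-6(mS_x)_x=6mR_x-12pq_xR+12S_xR+6R^2\,.
\]
Since $R=O(k^{-n})$ and $S=O(k^{-1})$, the coefficient of $k^{-n}$ is $6uR_{n,x}-12q_{1,x}R_n=6(uR_n)_x$. This proves Eq.~\eqref{e:miura}.

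Through order $k^{-n}$ we also have $\partial_y\int q^2dx=2\int qS_x\,dx=-\frac13\int G\,dx$. Integrating $T_n=0$ in $x$ then gives Eq.~\eqref{e:flux}.
\end{proof}

For the soliton~\eqref{e:soliton} write $U=2h_x$, where $h=\frac12c+\frac12a\tanh[\frac12a(x+cy+\omega t-x_0)]$. The function $\psi=(k-h)e^{kx+k^2y}$ solves $\psi_y=\psi_{xx}+U\psi$. So the functions
\begin{equation}
q_n^U=-\frac1n(h^n)_x\,,\qquad\text{with}\qquad \int q_n^U\,dx=-\frac{(k^+)^n-(k^-)^n}{n}\,,
\label{e:qU}
\end{equation}
satisfy $R_n=0$ for all $n$. They decay exponentially away from the crest. By Eqs.~\eqref{e:ETR} and~\eqref{e:miura} and induction, they also satisfy $T_n=E_n=0$ for all $n$.

Define $q_n^0=\chi_-\sum_{\In}q_n^U+\chi_+\sum_{\Out}q_n^U$, and mark all quantities formed from this sequence by the superscript $0$. The errors $R_n^0$ and $T_n^0$ consist of terms supported in $|y|\le1$ and of products of non-parallel solitons. They therefore decay exponentially in the plane, with all derivatives, locally uniformly in $t$. Let $m_n^\In$ and $m_n^\Out$ be the sums of the integrals in Eq.~\eqref{e:qU} over the two lists. Since power sums determine a list of given length, Condition~\ref{c:main}(a) is equivalent to
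\begin{equation}
m_n^\In=m_n^\Out=:m_n\qquad\text{for all }n\ge1\,.
\label{e:balance}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{T:main}(i)]
Put $q_1=-u/2$. Integrating Eq.~\eqref{e:KP} in $x$ gives $\partial_y^2\int q_1dx=0$. This integral has the limits $m_1^\In$ and $m_1^\Out$ as $y\to\mp\infty$, so it is independent of $y$ and $t$.

Suppose that $q_1,\dots,q_n$ have been found, with $q_j-q_j^0\in C^\infty(\mathcal T;\Sch)$ and $E_j=0$ for $j\le n$, with $R_j=T_j=0$ for $j<n$, and with $\int q_ndx$ constant. The equation $R_n=0$ prescribes $\partial_x(q_{n+1}-q_{n+1}^0)$ as a Schwartz function whose integral over $x$ is $\frac12\partial_y\int q_ndx=0$. It thus has a solution with $q_{n+1}-q^0_{n+1}\in C^\infty(\mathcal T;\Sch)$. By decay in $x$, Eq.~\eqref{e:ETR} gives $T_n=0$, and Eq.~\eqref{e:miura} gives $E_{n+1}=0$. By Eq.~\eqref{e:flux}, $\int q_{n+1}dx$ is independent of $y$, and so it equals both $m_{n+1}^\In$ and $m_{n+1}^\Out$. This continues the induction and proves Eq.~\eqref{e:balance}.

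Next, multiplying Eq.~\eqref{e:KP} by $x$ gives $3\partial_y^2\int xu\,dx=-4\partial_t\int u\,dx=0$. By Eq.~\eqref{e:moments}, the sums of $a(x_0-cy-\omega t)$ over the two lists are then the same affine function of $y$. With Eq.~\eqref{e:balance} for $n=3$, this is Condition~\ref{c:main}(b).

If both lists are empty, then $\int xu\,dx=0$. Multiplying Eq.~\eqref{e:KP} by $x^2$ gives $\partial_y^2\int x^2u\,dx=-2\int u^2dx$, and integration over $y$ shows that $u=0$.
\end{proof}

\section{Initial data satisfying all the constraints}
\label{s:data}

From now on the lists are not empty and satisfy Condition~\ref{c:main}. In this section $t=0$.

Fix a real $\varrho\in C_c^\infty((1,2))$ with $\int\varrho=1$, and put
\[
(Dg)(x)=\int_{-\infty}^x\Big(g-\varrho\int_\R g\Big)\,dx'\,.
\]
The operator $D$ preserves rapid decay, and $D\partial_x$ is the identity on rapidly decaying functions. For $u\in u^0+\Sch$ define
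\begin{equation}
q_1[u]=-\tfrac12u\,,\qquad
q_{n+1}[u]=\tfrac12\Big(Dq_{n,y}-q_{n,x}-\sum_{i+j=n}q_iq_j\Big)\,,\qquad
I_n[u](y)=\int q_n[u]\,dx-m_n\,.
\label{e:rec}
\end{equation}
By induction $q_n[u]-q_n^0$ belongs to $\Sch$ and depends continuously on $u$. Moreover $R_n=\varrho\,\partial_yI_n$. The constraints are the equations $I_n[u]=0$.

\begin{proposition}
\label{P:data}
For $\Omega$ and $f$ as in Theorem~\ref{T:main}(ii), there is a real $u\in u^0+\Sch$ such that $u=f$ on $\Omega$ and $I_n[u]=0$ for every $n\ge1$.
\end{proposition}

We solve the constraints one at a time. A very wide perturbation removes the error in $I_n$ up to finitely many moments in $y$, and two wave packets remove those moments. Both have an arbitrarily small effect on the earlier constraints, which are then restored exactly.

\paragraph{Function spaces.}
For a small fixed $\delta>0$, let $\mathcal Z\subset\Sch$ consist of the functions all of whose derivatives are $O(e^{-\delta|y|}(1+|x|)^{-p})$ for every $p$. Choose $\delta$ so that $R_n^0\in\mathcal Z$ for all $n$. This is possible because all the $q_n^U$ decay at the same rate as $U$. If $u-u^0\in\mathcal Z$, then $q_n[u]-q_n^0\in\mathcal Z$.

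Let $B^r$ be the Banach space of real $C^r$ functions $\mu(y)$ such that $e^{\delta|y|}\mu^{(l)}$ is bounded for $l\le r$, and let $B^\infty=\bigcap_rB^r$. The map $\partial_y^l:B^r\to B^{r-l}$ has as its range the functions whose moments of orders $0,\dots,l-1$ vanish.

\paragraph{The first constraints.}
By Eq.~\eqref{e:moments} and Condition~\ref{c:main}, the integrals $\int u^0dx$ and $\int xu^0dx$ are equal to those of $\sum_\In U$ for all $y$. When $I_1=0$, Eq.~\eqref{e:rec} gives $\int q_2\,dx=\frac14\partial_y\int xu\,dx$. Hence $I_1=I_2=0$ for every $u=u^0+g_{xx}$ with $g\in\mathcal Z$. All the functions used below have this form. For these, Eq.~\eqref{e:rec} also gives
\begin{equation}
I_3[u+g_{xx}]-I_3[u]=-\frac18\int\big(g_{yy}+2ug_{xx}+g_{xx}^2\big)\,dx\,.
\label{e:I3}
\end{equation}

First choose $g\in C_c^\infty(\R^2)$ with $u^0+g_{xx}=f$ on $\Omega$. Next select a soliton $U=V(x+cy)$ in $\Out$, which is not empty by Eq.~\eqref{e:balance}. Choose $g_1\in C_c^\infty(\R)$ with $\int(2Vg_1''+g_1''^2)<0$; a small multiple of any function with $\int Vg_1''<0$ will do. Add $\partial_x^2[g_1(x+cy)\zeta_L(y)]$, where the cutoff $\zeta_L$ equals $1$ on $[L,2L]$, lies between $0$ and $1$, and vanishes outside $[L-1,2L+1]$. By Eq.~\eqref{e:I3}, $\int I_3\,dy\to+\infty$ as $L\to\infty$. For large $L$ we obtain a function $u_2\in u^0+\mathcal Z$ with
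\begin{equation}
u_2=f\ \text{ on }\Omega\,,\qquad I_1[u_2]=I_2[u_2]=0\,,\qquad \int I_3[u_2]\,dy>0\,.
\label{e:start}
\end{equation}
This is the only step which requires the presence of a soliton.

\paragraph{Families of perturbations.}
A \emph{family of order $n$} through $u\in u^0+\mathcal Z$ is an expression
\begin{equation}
v=u+\sum_{j=3}^n\varrho_j(x)\,\mu_j(y)+\sum_{i=1}^d\sigma_i\,\partial_x^2g_i(x,y)\,,\qquad
\varrho_j=\partial_x^{j-1}\big[W_j^{-1}\varrho(x/W_j)\big]\,.
\label{e:family}
\end{equation}
Here $W_j\ge1$ and $g_i\in C_c^\infty(\R^2)$ are fixed, and the $\varrho_j$ and $g_i$ vanish near $\Omega$. The parameters are $\mu_j\in B^r$ and $\sigma\in\R^d$, with $r\ge n$.

By Eq.~\eqref{e:rec}, $q_m[v]$ is a polynomial in $\sigma$ and in the derivatives of the $\mu_j$ of order at most $m-1$. The coefficient of any monomial involving the $\mu_j$ decays rapidly in $x$, uniformly in $y$, with all its derivatives. The same polynomial structure passes to $I_m[v]$, whose coefficients are bounded with all their derivatives, and whose terms without $\mu$ lie in $B^\infty$. Thus
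\[
\mathbf I_n=(I_3,\dots,I_n):\ (B^r)^{n-2}\times\R^d\longrightarrow\prod_{m=3}^nB^{r-m+1}
\]
is a smooth map.

Derivatives of order $m-1$ enter $I_m$ only through the term $-2^{-m}(D\partial_y)^{m-1}v$ of $q_m$. They contribute
\begin{equation}
-2^{-m}\sum_jc_{mj}\,\mu_j^{(m-1)}\,,\qquad c_{mj}=\int D^{m-1}\varrho_j\,dx\,,\qquad c_{mm}=1\,,\quad c_{mj}=0\ \ (j>m)\,.
\label{e:top}
\end{equation}
This triangular form gives regularity. If $\mathbf I_n=0$ and all $\mu_j\in B^r$, then the equations for $m=3,\dots,n$ show in turn that $\mu_m\in B^{r+1}$. Hence all $\mu_j\in B^\infty$. The same argument for the linearized equations shows that, if the derivative of $\mathbf I_n$ at the origin is onto for one $r$, then it is onto for every larger $r$.

In the next two lemmas $v$ is a family as in Eq.~\eqref{e:family}, $3\le m\le n\le r$, and $\delta_{mn}$ is the Kronecker symbol. The limits are limits of maps into $B^{r-m+1}$, in the $C^1$ norm on bounded sets of parameters. To prove them it suffices to show that the coefficients of the polynomials converge with their $y$-derivatives.

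\begin{lemma}[Wide perturbations]
\label{L:wide}
Let $\varrho_n=\partial_x^{n-1}[W^{-1}\varrho(x/W)]$ and $\mu\in B^r$. As $W\to\infty$,
\[
I_m[v+\varrho_n\mu]-I_m[v]\longrightarrow-\delta_{mn}\,2^{-n}\mu^{(n-1)}\,.
\]
\end{lemma}

\begin{proof}
Say that a coefficient has size $W^s$ if each of its derivatives is $O(W^s(1+|x|/W)^{-p})$ for every $p$, uniformly in $y$. Then $\varrho_n$ has size $W^{-n}$. Differentiation preserves the size, and so does multiplication by a function with bounded derivatives. The operator $D$ and integration over $x$ each cost one factor $W$. Induction in Eq.~\eqref{e:rec} therefore gives
\[
q_m[v+\varrho_n\mu]-q_m[v]=-2^{-m}(D^{m-1}\varrho_n)\,\mu^{(m-1)}+\big(\text{terms of size }W^{m-2-n}\big)\,.
\]
The last terms all contain $\mu$ or one of its derivatives, and contribute $O(W^{m-1-n})$ to $I_m$. Finally, $\int D^{m-1}\varrho_n\,dx=\delta_{mn}$.
\end{proof}

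\begin{lemma}[Wave packets]
\label{L:packet}
Let $0<\alpha<\pi$, and let $A\in C_c^\infty(\R^2)$ be real and depend affinely on $\sigma$. Put
\[
\xi=2\lambda\sin\alpha\,,\quad \Phi=\xi(x+2\lambda y\cos\alpha)\,,\quad \varepsilon=\lambda^{-(n-3)/2}\,,\quad
P=-\varepsilon\,\xi^{-2}\,\partial_x^2(A\cos\Phi)\,.
\]
As $\lambda\to\infty$,
\[
I_m[v+P]-I_m[v]\longrightarrow-\delta_{mn}\,\frac{\sin(n-2)\alpha}{16\sin\alpha}\int A^2\,dx\,.
\]
\end{lemma}

\begin{proof}
We claim that
\begin{equation}
q_m[v+P]-q_m[v]=\sum_{l\ge1}\ \sum_{j\equiv l\ (\mathrm{mod}\ 2)}\varepsilon^l\lambda^{m+1-2l}\,e^{ij\Phi}A_{mlj}\,,
\label{e:expansion}
\end{equation}
up to a remainder which can be made smaller than any power of $\lambda^{-1}$ in any finite set of Schwartz seminorms. The sums are finite. The coefficients of the polynomials $A_{mlj}$ are bounded in $\Sch$ as $\lambda\to\infty$, and all terms are supported in a fixed interval of $y$.

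This holds for $m=1$, and we check each operation in Eq.~\eqref{e:rec}. On a term with $j\ne0$, $\partial_x$ costs a factor $\lambda$ and $\partial_y$ costs $\lambda^2$, while $D$ gains $\lambda^{-1}$ by repeated integration by parts. On a term with $j=0$ these operators cost nothing. The product of two terms from $q_i$ and $q_{m-i}$ has exactly the order allowed in $q_{m+1}$. A product with some $q_i[v]$ is at least two orders lower. This proves Eq.~\eqref{e:expansion}.

To leading order, $\frac12(D\partial_y-\partial_x)$ multiplies $e^{i\Phi}$ by $\lambda e^{-i\alpha}$. So the leading part with $l=1$ is
\[
-\tfrac12\,\varepsilon\lambda^{m-1}A\cos(\Phi-(m-1)\alpha)\,.
\]
The leading part with $l=2$ and $j=0$ comes only from the products in Eq.~\eqref{e:rec}. It equals
\[
-\frac{\varepsilon^2\lambda^{m-3}A^2}{16}\sum_{i+i'=m-1}\cos(i-i')\alpha
=-\frac{\lambda^{m-n}A^2}{16}\,\frac{\sin(m-2)\alpha}{\sin\alpha}\,.
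\]
After integration over $x$, the terms with $j\neq0$ are smaller than any power of $\lambda^{-1}$, with all their $y$-derivatives. The terms with $j=0$ and $l\ge4$ are $O(\lambda^{-n-1})$. The lemma follows.
\end{proof}

For $n=3$ the limit in Lemma~\ref{L:packet} is never positive, which is the reason for the inequality in Eq.~\eqref{e:start}. For $n\ge4$ either sign can be obtained by a choice of $\alpha$.

We shall use the theorem of Graves \cite{Graves} in the following form. Let $F$ be a $C^1$ map between Banach spaces, with $F(0)=0$ and $F'(0)$ onto. Then every map sufficiently close to $F$ in $C^1$ near $0$ has a zero in a prescribed neighborhood of $0$, at which its derivative is onto.

\begin{proof}[Proof of Proposition~\ref{P:data}]
Let $\|\cdot\|_p$ be the Schwartz norm with weight $(1+|x|+|y|)^p$ and derivatives of order at most $p$. Starting from $u_2$, we construct $u_n\in u^0+\mathcal Z$ with three properties:
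\begin{enumerate}
\item[(1)] $u_n=f$ on $\Omega$, and $I_1[u_n]=\dots=I_n[u_n]=0$;
\item[(2)] for some family of order $n$ through $u_n$, the derivative of $\mathbf I_n$ at the origin is onto;
\item[(3)] $\|u_n-u_{n-1}\|_{p_n}\le2^{-n}$ for $n\ge4$, where $p_n=\lfloor(n-4)/4\rfloor$.
\end{enumerate}
For $n=2$ the family is trivial and property (2) is empty. Let $n\ge3$, let $v$ be the family through $u_{n-1}$, and take $r$ large. Put $J=I_n[u_{n-1}]\in B^\infty$.

\medskip\noindent\textit{Step 1.}
There are real $b_\pm\in C_c^\infty(\R)$, with $b_-\not\equiv0$, such that the moments of $J+b_+^2-b_-^2$ of orders $0,\dots,n-2$ vanish. For $n=3$ we take $b_+=0$. This is possible because $\int J\,dy>0$, and $b_-^2$ can have any positive mass and any first moment. For $n\ge4$, choose $g\in C_c^\infty(\R)$ with the same first $n-1$ moments as $-J$. Then take $b_\pm=(\zeta\pm g)/2$, where $\zeta\in C_c^\infty(\R)$ equals $1$ on an interval containing the support of $g$, and $\zeta\not\equiv g$. It follows that there is $\nu\in B^\infty$ with
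\[
J+b_+^2-b_-^2=2^{-n}\nu^{(n-1)}\,.
\]

\noindent\textit{Step 2.}
Introduce new parameters $\mu_n\in B^r$ and $\sigma'\in\R^{n-1}$, put $b=b_-\big(1+\sum_{l=0}^{n-2}\sigma'_ly^l\big)$, and consider
\[
\tilde v=v+\varrho_n\,(\nu+\mu_n)+P_-+P_+\,.
\]
Here $P_-$ and $P_+$ are packets with frequencies $\lambda_\mp$, whose amplitudes are constant multiples of $\varrho(x-x_1)b(y)$ and $\varrho(x-x_1)b_+(y)$. The number $x_1$ is so large that they vanish near $\Omega$. The angles and constants are chosen so that the limits in Lemma~\ref{L:packet} are $-b^2$ and $b_+^2$. For $n=3$, $P_+$ is absent. Since a packet is linear in its amplitude, $\tilde v$ is a family of order $n$.

Choose first $W$ large, then $\lambda_-$, and then $\lambda_+$. By Lemmas~\ref{L:wide} and~\ref{L:packet}, the map $\mathbf I_n[\tilde v]$ is then as close as we wish, in $C^1$ on the unit ball, to
\[
F=\Big(\mathbf I_{n-1}[v]\,,\ \ I_n[v]-2^{-n}(\nu+\mu_n)^{(n-1)}+b_+^2-b^2\Big)\,.
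\]

\noindent\textit{Step 3.}
By Step 1, $F(0)=0$. The derivative $F'(0)$ is block triangular, and its first block is onto by induction. In the last component, the variations of $\mu_n$ give all functions whose first $n-1$ moments vanish. The variations of $\sigma'$ give the functions $-2y^lb_-^2$, whose moment matrix is definite. Hence $F'(0)$ is onto.

By the theorem of Graves, $\mathbf I_n[\tilde v]$ has a zero, with parameters as small as we wish, at which its derivative is onto. The corresponding $\mu_j$ lie in $B^\infty$ by Eq.~\eqref{e:top}. Let $u_n$ be this member of the family. It has properties (1) and (2). Furthermore,
\[
\|\varrho_n(\nu+\mu_n)\|_p=O(W^{p-n})\,,\qquad \|P_\pm\|_p=O\big(\lambda_\pm^{2p-(n-3)/2}\big)\,.
\]
For $p=p_n$ both exponents are negative, so property (3) can also be arranged.

\medskip
Since $p_n\to\infty$, the sequence $u_n-u^0$ converges in $\Sch$. By continuity, the limit of $u_n$ satisfies every constraint and equals $f$ on $\Omega$.
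\end{proof}

\section{Time evolution}
\label{s:time}

We now show that the data of Proposition~\ref{P:data} generate a global solution which remains rapidly localized. Let $H^\infty=\bigcap_sH^s(\R^2)$.

Equations of the form $\PP w=\partial_xg$ with $w,g\in C(\R;L^2)$ are equivalent to the Duhamel formula for the unitary group with symbol $e^{it\tau_0}$, where $\tau_0=(3\eta^2/\xi-\xi^3)/4$. In particular,
\begin{equation}
2\,\frac{d}{dt}\|w\|_{L^2}^2=\iint wg\,dx\,dy\,.
\label{e:energy}
\end{equation}
By Eq.~\eqref{e:balance}, $\int R_n^0dx=0$. So Eq.~\eqref{e:ETR} shows that $E_n^0=\partial_xF_n$ with $F_n\in C^\infty(\R;\Sch)$. For $w=u-u^0$, the KPII equation becomes
\begin{equation}
\PP w=\partial_x\big[(3w^2+6u^0w)_x+2F_1\big]\,.
\label{e:w}
\end{equation}

\begin{proposition}
\label{P:global}
For real data in $H^\infty$, Eq.~\eqref{e:w} has a real solution $w\in C(\R;H^\infty)$.
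\end{proposition}

For a single line soliton this is due to Molinet, Saut and Tzvetkov \cite{MST}. We follow their approach, which combines Bourgain's method \cite{Bourgain} with local smoothing.

\begin{proof}
Let $\mathcal X$ be the space of functions of $(x,y,t)$ with norm
\[
\|w\|_{\mathcal X}=\big\|\langle\tau-\tau_0\rangle^{b}\,\big\langle(\tau-\tau_0)/\langle\xi\rangle^3\big\rangle^{\epsilon}\,\hat w(\xi,\eta,\tau)\big\|_{L^2}\,,\qquad\langle s\rangle=1+|s|\,,
\]
and let $\mathcal Y$ be defined in the same way with $b-1$ in place of $b$. For suitable $b>\frac12$ and $\epsilon>0$ with $b+\epsilon<1$, the following estimates are known \cite{IM} (see also \cite{TT}). First,
\[
\|\partial_x(w_1w_2)\|_{\mathcal Y}\le C\|w_1\|_{\mathcal X}\|w_2\|_{\mathcal X}\,.
\]
Second, the solution of $\PP w=\partial_xg$, smoothly cut off to a unit time interval, has $\mathcal X$-norm at most $C(\|w(0)\|_{L^2}+\|g\|_{\mathcal Y})$. Note that $L^2(\R^3)\subset\mathcal Y$.

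To treat the term containing $u^0$, restrict a free solution to a plane $x+cy+\omega t=X$ parallel to the crest of one of the solitons. The frequencies dual to $y$ and $t$ on this plane are $\eta'=\eta-c\xi$ and $\tau_0-\omega\xi$. At fixed $\eta'$,
\[
\partial_\xi(\tau_0-\omega\xi)=-\tfrac34\big(\xi^2+\eta'^2/\xi^2\big)-\tfrac14a^2\le-\tfrac34\xi^2\,.
\]
Plancherel's theorem, applied separately for $\xi>0$ and $\xi<0$, gives $\sup_X\|w_x\|_{L^2_{y,t}}\le C\|w(0)\|_{L^2}$ with an absolute constant. Since $b>\frac12$, the same bound holds for every $w\in\mathcal X$, with $\|w\|_{\mathcal X}$ on the right. The square of the $L^2$ norm of a soliton profile is $2a^3/3$. Therefore
\begin{equation}
\|(u^0w)_x\|_{L^2(\R^3)}\le C\Big(\|u^0_x\|_{L^\infty}+\sum a^{3/2}\Big)\|w\|_{\mathcal X}\,,
\label{e:kato}
\end{equation}
where the sum is over both lists. With a different constant, the same holds for every spatial derivative of $u^0$.

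By Eq.~\eqref{e:energy} and Gronwall's inequality, $\|w\|_{L^2}$ is bounded a priori on each interval $|t|\le t_1$. Apply the scaling $u\mapsto\lambda^2u(\lambda x,\lambda^2y,\lambda^3t)$. For small $\lambda$, depending only on $t_1$ and this bound, it makes $\|w\|_{L^2}$, the forcing and the constant in Eq.~\eqref{e:kato} all small. The Duhamel map is then a contraction on a small ball of $\mathcal X$.

Differentiate this map by $\partial_{x,y}^\beta$. The terms containing $\partial^\beta w$ have the same small coefficients, and the other terms involve only lower derivatives of $w$. By induction on $|\beta|$, all spatial derivatives of the iterates are bounded in $\mathcal X$. We obtain a solution with values in $H^\infty$, on a time interval whose length depends only on the a priori bound. Repeating this step covers $|t|\le t_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}(ii)]
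Let $u=u^0+w$ be the solution given by Proposition~\ref{P:global}, with initial data from Proposition~\ref{P:data}. Put $q_1=-u/2$.

\medskip\noindent\textit{Step 1.}
For $n\ge2$ we define $q_n=q_n^0+r_n$ by solving $E_n=0$, with the initial value $q_n[u(\cdot,\cdot,0)]$. This equation reads
\[
\PP r_n=\partial_x\Big[6ur_{n,x}+6wq^0_{n,x}+6\sum_{i+j=n}\big(q_{i,x}q_{j,x}-q^0_{i,x}q^0_{j,x}\big)-F_n\Big]\,.
\]
It is linear in $r_n$. Its coefficient $u$ is real and has bounded spatial derivatives, and its source is determined by $r_1=-w/2,r_2,\dots,r_{n-1}$. The standard energy method gives successive solutions $r_n\in C(\R;H^\infty)$.

\medskip\noindent\textit{Step 2.}
We show by induction that $R_n=T_n=0$ for all time. Suppose this holds for all $j<n$. The computation in Lemma~\ref{L:miura} is then valid in the sense of distributions, because the only products differentiated in $t$ are those of $q_1,\dots,q_{n-1}$, which are $C^1$ in $t$. Thus
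\[
\PP R_n=6(uR_n)_{xx}\,.
\]
We have $R_n\in C(\R;H^\infty)$, and $R_n=\varrho\,\partial_yI_n=0$ at $t=0$. Equation~\eqref{e:energy} and Gronwall's inequality give $R_n=0$. By Eq.~\eqref{e:ETR}, $T_n$ is independent of $x$. Its average against a test function in $t$ belongs to $L^2(\R^2)$, so $T_n=0$.

\medskip\noindent\textit{Step 3.}
Put $s_n=S_n-S_n^0$. This is a linear combination of $r_{n,x}$ and $r_1,\dots,r_{n+1}$, whose coefficients have bounded spatial derivatives. Step 2 gives
\begin{equation}
r_{n,y}=s_{n,x}-R_n^0\,,\qquad
4r_{n,t}=r_{n,xxx}+3s_{n,y}+(G_n-G_n^0)-T_n^0\,.
\label{e:local}
\end{equation}
Let $\rho=(1+x^2+y^2)^{l/2}$. We claim that $\iint\rho\,|\partial^\beta r_n|^2$ is locally bounded in $t$, for all $l$, $n$ and spatial derivatives $\partial^\beta$. This is known for $l=0$. We argue by induction on $l$, then on $n$, and then on $|\beta|$.

Write $r=\partial^\beta r_n$ and $s=\partial^\beta s_n$. Differentiate the second of Eqs.~\eqref{e:local}, multiply by $\rho r$ and integrate. After integration by parts, the term $r_{xxx}$ leaves only derivatives of $\rho$. The first of Eqs.~\eqref{e:local} gives
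\[
\iint\rho\,r\,s_y=-\iint\rho_y\,rs+\frac12\iint\rho_x\,s^2+\iint\rho\,s\,\partial^\beta R_n^0\,.
\]
All these terms are controlled by the claim for $l-1$, which is known for every $n$ and $\beta$. The transport term contributes $-3\iint(\rho u)_xr^2$. Each remaining term is bounded by a constant times $1+\iint\rho\,|\partial^{\beta'}r_n|^2$ with $|\beta'|\le|\beta|$, or by quantities already estimated with a smaller $n$. Summing over the derivatives of order $|\beta|$ and applying Gronwall's inequality proves the claim. To justify the computation, replace $\rho$ by the bounded weight $\rho\,[1+\kappa(1+x^2+y^2)]^{-l/2}$ and let $\kappa\to0$.

Hence every $r_n$ is bounded in $\Sch$, locally uniformly in $t$. By Eqs.~\eqref{e:local}, so are all its time derivatives. In particular $u-u^0=-2r_1\in C^\infty(\R;\Sch)$.
\end{proof}

\section{Elastic $N$-soliton solutions}
\label{s:elastic}

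We call a line-soliton solution \emph{elastic} if its incoming and outgoing solitons have the same amplitudes and directions $(a_n,c_n)$, $n=1,\dots,N$. The \emph{phase shift} $\Delta_n$ is the position of the $n$-th outgoing soliton minus that of the $n$-th incoming one. For elastic data, Condition~\ref{c:main}(a) holds automatically. Theorem~\ref{T:main} therefore gives the following result.

\begin{corollary}
\label{C:elastic}
Let $N\ge1$. Choose any amplitudes $a_n>0$, any distinct directions $c_n$, and any incoming positions. An elastic $N$-soliton solution with these parameters and with phase shifts $\Delta_1,\dots,\Delta_N$ exists if and only if
\[
a_1\Delta_1+\dots+a_N\Delta_N=0\,.
\]
In that case there is such a solution for all time, and its initial profile can be prescribed on any compact set.
\end{corollary}

In Ref.~\cite{BC2} the soliton parameters must be admissible, which means that the $2N$ numbers $(c_n\pm a_n)/2$ are distinct. The type of a solution is then a perfect matching of these numbers, and the solutions with given parameters form a finite-dimensional family. Corollary~\ref{C:elastic} shows that admissibility is a restriction of the Wronskian family and not of the KPII equation. A type is now an arbitrary simple graph with $N$ edges, on an ordered set of phase parameters, with no isolated vertex. Every such graph occurs, since generic phase parameters give distinct directions.

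\medskip\noindent\emph{Example 1}: For $N=2$ there are three graphs on four vertices and three on three vertices. The three known types are thus joined by
\[
\{[1,2],[2,3]\}\,,\qquad\{[1,2],[1,3]\}\,,\qquad\{[1,3],[2,3]\}\,.
\]
For $N=3$ there are $15$, $30$, $16$ and $1$ graphs on six, five, four and three vertices. This gives $62$ types in place of $5!!=15$.

\medskip\noindent\emph{Example 2}: Let $k_1<k_2<k_3<k_4$, and consider the solitons $[1,2]$ and $[3,4]$. In the Wronskian family their phase shifts are fixed, with
\[
a_1|\Delta_1|=a_2|\Delta_2|=\log\frac{(k_3-k_1)(k_4-k_2)}{(k_3-k_2)(k_4-k_1)}\,.
\]
They diverge at the Miles resonance $k_2=k_3$, where the X-shaped solution degenerates into a Y-junction. By Corollary~\ref{C:elastic}, every value of $\Delta_1$ is attained by some line-soliton solution. Even at $k_2=k_3$ there are X-shaped solutions, defined for all time, with no phase shift at all.

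\medskip\noindent\emph{Example 3}: For $N=1$ the phase shift must vanish. The line soliton~\eqref{e:soliton} is nevertheless one member of an infinite-dimensional family of global solutions, each of which differs from it by a Schwartz function at every time. By Theorem~\ref{T:main}(i), the zero solution has no such neighbors.

\section{Conclusion}

We have characterized the incoming and outgoing line solitons of the rapidly localized solutions of KPII without any assumption on the $\tau$-function. The phase parameters must balance and the center of mass must be conserved, and there is no further restriction. The additional rules obeyed by the Wronskian solutions, such as the derangement property, the admissibility of the elastic parameters and the fixed values of certain phase shifts, all fail in this larger class.

Among the infinitely many constraints, only the third is subject to a sign obstruction, and one soliton suffices to remove it. The solutions obtained here are not explicit. They converge to their asymptotic solitons faster than any power, locally uniformly in time. We have not claimed an exponential rate or bounds which are uniform as $|t|\to\infty$, and we have not treated parallel asymptotic solitons.

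\end{document}
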